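\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}^s}
\newcommand{\hW}{\widehat{\mathcal{W}}^s}
\newcommand{\Ho}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short proof of spectral stability for perturbations of the Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

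\begin{abstract}
We give a short, self-contained proof of the abstract theorems of Demers and Zhang on
perturbations of the periodic Lorentz gas: the uniform Lasota-Yorke inequalities, the
description of the peripheral spectrum, and the H\"older dependence of the transfer operator
on the map. We keep their Banach spaces and their range of parameters. An averaging argument
shows that the strong norm controls H\"older displacements of a stable curve, and the
displacement between the preimages of two nearby curves is a quotient of Jacobians. Unstable
foliations and the graph transform are then unnecessary. Two subsidiary exponents are smaller
than the printed ones in some cases, which we specify.
\end{abstract}

\maketitle

\section{Introduction}

The billiard map of a periodic Lorentz gas is hyperbolic and mixing \cite{Si}, and its
correlations decay exponentially \cite{Y,C99}. Geometric methods extend such results to
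particles driven by external forces \cite{C01} and to moving scatterers \cite{SYZ}, with an
argument adapted to each model.

A spectral approach handles many models at once. Building on \cite{BKL,GL,DL08}, Demers and
Zhang constructed Banach spaces on which the transfer operator of the Lorentz gas has a spectral
gap \cite{DZ11}. In \cite{DZ13} they showed that one pair of spaces serves every map in a class
with uniform hyperbolic properties, and that the operator varies continuously within the class.
The theorem of Keller and Liverani \cite{KL} then gives stability of the spectral data.

The hard step is the contraction of the strong unstable norm, which compares integrals over two
$C^1$-close stable curves. In \cite{DZ13} the preimages of the two curves are joined by a
foliation of unstable curves. A graph transform shows that matched pieces are exponentially
close in $C^1$, and a further distortion estimate compares their Jacobians. The construction is
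then repeated for two nearby maps. Later works such as \cite{BD,DL23} also match pieces by
foliations; see \cite{DL26} for a recent survey of the method.

In this paper we replace that construction by two observations.
\begin{itemize}
\item[(i)] Closeness in $C^1$ is not needed. After averaging over vertical translates, the
displacement between two curves appears only inside a test function, so it suffices that it be
small in a H\"older norm (Lemma~\ref{lem:compare}).
\item[(ii)] When a stable curve moves, the transverse velocity of its preimage is proportional
to the area Jacobian divided by the Jacobian along the curve; see \eqref{eq:key}. Hyperbolicity
makes this quotient exponentially small, and bounded distortion makes it H\"older.
\end{itemize}
The same comparison lemma gives the estimate for two maps. We also replace the grouping of curves
by their most recent long ancestor with a single case distinction, bound the spectral radius
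without a separate dynamical estimate, and identify the physical measures without stable
manifolds. No lemma of \cite{DZ11} or \cite{DZ13} is used.

Several ingredients are borrowed. The norms and the plan of the three Lasota-Yorke estimates come
from \cite{DL08,DZ11,DZ13}, as does the use of the strong stable norm to discard short pieces.
The recursion in Lemma~\ref{lem:growth} is a form of Chernov's growth lemma
\cite[Chapter~5]{CM}. The averaging in (i) is the mollification argument familiar from Besov
spaces; anisotropic norms of Besov type are studied in \cite{Ba}. Our treatment of peripheral
eigenvectors follows \cite{BKL,GL,DL08}.

Section~\ref{results} states the results and compares them with \cite{DZ13}.
Section~\ref{common} contains the hypotheses, the norms and the basic lemmas. The two theorems
are proved in Sections~\ref{uniform} and~\ref{close}. For the verification of the hypotheses in
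concrete models we refer to \cite[Sections~6 and~7]{DZ13}.

\section{Setting and Results}\label{results}

\subsection{Perturbative framework}

Apart from textbook analysis and ergodic theory, we use one outside result.

\begin{theorem}[\cite{H}]\label{thm:hennion}
Let $\Lp$ be a bounded operator on a Banach space $(\B,\|\cdot\|_\B)$, and let $|\cdot|_w$ be a
continuous norm for which the unit ball of $\B$ is totally bounded. Suppose that
$0<\sigma<\eta$ and that for all $h\in\B$ and $n\ge0$,
\begin{equation}\label{eq:LY}
|\Lp^nh|_w\le C\eta^n|h|_w,\qquad \|\Lp^nh\|_\B\le C\sigma^n\|h\|_\B+C\eta^n|h|_w .
\end{equation}
Then the essential spectral radius of $\Lp$ is at most $\sigma$.
\end{theorem}

To apply \cite{KL} to a family of operators, one needs \eqref{eq:LY} with common constants, and
closeness in the norm $|||\Lp|||=\sup\{|\Lp h|_w:\|h\|_\B\le1\}$. The next two theorems provide
these.

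\subsection{Results for a class of maps with uniform properties}

Let $M=\bigcup_{i=1}^d\partial\Gamma_i\times[-\frac\pi2,\frac\pi2]$ be the collision space of a
periodic Lorentz gas, with coordinates $(r,\vf)$. Let $\mu$ be the probability measure
proportional to $\cos\vf\,dr\,d\vf$, and write $N_\ve(A)$ for the open $\ve$-neighborhood of $A$.
The class $\F$, the singularity sets $\Si_{\pm n}$, the spaces $\B,\B_w$ and all the parameters
are those of \cite{DZ13}; they are recalled in Section~\ref{common}.

\begin{theorem}\label{thm:uniform}
Let $\F$ satisfy {\bf(H1)}--{\bf(H5)} and let
$\eta\max\{\Lambda^{-\beta},\Lambda^{-q},\theta_*^{1-\alpha}\}<\sigma<1$. The unit ball of $\B$
is relatively compact in $\B_w$. For $T\in\F$, the operator $\Lp_T$ is bounded on both spaces and
satisfies \eqref{eq:LY}, with $C$ independent of $T$. Its essential spectral radius on $\B$ is at
most $\sigma$, and the following hold.
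\begin{itemize}
\item[(i)] The spectral radius is $1$. Every eigenvector with eigenvalue of modulus $1$ is a
measure with bounded density with respect to $\bmu=\lim_n\frac1n\sum_{k<n}\Lp_T^k1$.
\item[(ii)] An ergodic invariant probability measure belongs to $\B$ if and only if it is
physical, that is, it is the weak limit of $\frac1n\sum_{k<n}\delta_{T^kx}$ for all $x$ in a set
of positive area.
\item[(iii)] The spectrum on the unit circle is a finite union of finite cyclic groups and
carries no Jordan blocks.
\item[(iv)] If $\nu$ is an eigenvector as in {\rm(i)}, then
$|\nu|(N_\ve(\Si_{-n}))\le C_n\ve^\alpha$. Also $|\nu|(N_\ve(\Si_n))\le C_n\ve^{\alpha'}$
whenever $0<\alpha'\le\alpha$ and $2\alpha'<1-\varsigma_0$.
\item[(v)] If $(T,\bmu)$ is ergodic, the eigenvalue $1$ is simple. If every $(T^n,\bmu)$ is
ergodic, there is no other eigenvalue of modulus $1$, and $(T,\bmu)$ is mixing, with exponential
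decay of correlations for H\"older observables.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:close}
Let $T_0,T_1\in\F$ satisfy $d_\F(T_0,T_1)\le\ve\le\ve_0$, and let $\Si^i$ be the set $\Si_{-1}$
for $T_i$. Let $\lambda$ be the supremum of the lengths of the curves in $\hW$ that lie in
$N_\ve(\Si^0\cup\Si^1)$ and avoid at least one of $\Si^0,\Si^1$. Then
\[
|||\Lp_{T_0}-\Lp_{T_1}|||\le C(\ve^{2\beta/3}+\lambda^\alpha).
\]
One always has $\lambda\le C\ve^\alpha$. If the horizon is finite, then $\lambda\le C\ve^{3/5}$,
and hence $|||\Lp_{T_0}-\Lp_{T_1}|||\le C\ve^{\beta/2}$.
\end{theorem}

\begin{remark}\label{rem:compare}
These are Theorems~2.2 and~2.3 of \cite{DZ13}, except in two places where we can fall short of
the printed statements.

(a) The bound for the forward set $\Si_n$ in (iv) is stated there with exponent $\alpha$, by
reference to \cite{DZ11}, which treats the unperturbed map. We obtain this exponent if
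$2\alpha<1-\varsigma_0$, and otherwise only a smaller one. Nothing is lost for the billiards
considered in \cite{DZ13}. With forces or kicks one has $\varsigma_0=1/2$ (Section~7.4 there),
and that paper works with $\alpha<1/6$ (Lemma~3.5 there). Without them $\bmu=\mu$, and time
reversal exchanges $\Si_n$ and $\Si_{-n}$.

(b) The bound in \cite[Theorem~2.3]{DZ13} is $C\ve^{\beta/2}$. Its proof takes the curves that
define $\lambda$ to have length $O(\ve)$, citing transversality. If this is granted,
Theorem~\ref{thm:close} gives the better bound $C\ve^{2\beta/3}$. We could not derive it from the
hypotheses, which do not seem to prevent the singularities of one map from being $\ve$-dense on a
longer curve where the other map is smooth. Without it, we obtain $C\ve^{\beta/2}$ for every
finite horizon class, and for the infinite horizon Lorentz gas when $\beta<8\alpha/9$
(Section~\ref{close}). In the remaining cases we obtain a positive power of $\ve$, which suffices
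for H\"older continuity of the spectral data.
\end{remark}

\section{Common Approach}\label{common}

We write $A\lesssim B$ if $A\le CB$, with $C$ depending only on the constants in the hypotheses
and in the norms. The notation $A\asymp B$ means $A\lesssim B\lesssim A$. Constants $C_n$ may
also depend on $n$.

\subsection{The class of maps}

Fix $k_0$. The homogeneity strips are $\Ho_0=\{|\vf|<\frac\pi2-k_0^{-2}\}$ and
$\Ho_{\pm k}=\{\frac\pi2-k^{-2}<\pm\vf<\frac\pi2-(k+1)^{-2}\}$ for $k\ge k_0$. Put
$c_k=(1+|k|)^{-2}$. On $\Ho_k$ we have $\cos\vf\asymp c_k$, and the height of $\Ho_k$ is
$\lesssim c_k^{3/2}$. Hence $\log\cos\vf$ is $1/3$-H\"older on each strip, uniformly in $k$.

Let $\Si_0$ be the complement of the union of the strips. Each $T\in\F$ is a Borel bijection of
$M$. The sets $\Si_{\pm n}=\bigcup_{i=0}^nT^{\mp i}\Si_0$ are closed and have zero area, and
$T:M\setminus\Si_1\to M\setminus\Si_{-1}$ is a $C^2$ diffeomorphism. The following hold with
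constants independent of $T$.

\smallskip\noindent{\bf(H1)} \emph{Hyperbolicity and singularities.}
There are continuous, uniformly transverse families of cones $C^s$ and $C^u$, with nonempty
interior, invariant under $DT^{-1}$ and $DT$ respectively. The cones $C^s$ are uniformly
transverse to the horizontal and vertical directions. For some $\Lambda>1$, the derivative
$DT^{-n}$ expands vectors of $C^s$, and $DT^n$ expands vectors of $C^u$, by a factor
$\gtrsim\Lambda^n$. Moreover,
\begin{equation}\label{eq:D2}
\|D^2T^{-1}(x)\|\lesssim\|DT^{-1}(x)\|^2/\cos\vf(T^{-1}x).
\end{equation}
The invariance of $C^s$ is strict: for some $t_0>0$,
\begin{equation}\label{eq:strict}
DT^{-1}(x)C^s(x)\subset C^s(y)\quad\text{whenever } d(y,T^{-1}x)\le t_0 .
\end{equation}
The singularities are uniformly transverse to $C^s$: for $W\in\hW$, the set $W\cap\Si_{-n}$ is
countable, and for each component $\omega$ of $W\setminus\Si_{-n}$,
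\begin{equation}\label{eq:trans}
d_W(x,\partial\omega)\le C_t\,d(x,\Si_{-n}),\qquad x\in\omega ,
\end{equation}
where $d_W$ is the distance along $W$.

\smallskip\noindent{\bf(H2)} \emph{Stable curves.}
A curve is stable if it is tangent to $C^s$. Let $\hW$ consist of the $C^2$ stable curves that
lie in one strip and have curvature at most a fixed constant. If $W\in\hW$, then $T^{-1}$ maps
each component of $W\setminus\Si_{-1}$ to an element of $\hW$.

\smallskip\noindent{\bf(H3)} \emph{One-step expansion.}
There are $\delta_0>0$ and $\theta_*,\varsigma_0\in(0,1)$ with the following property. Let
$W\in\hW$ have length $|W|\le\delta_0$, and let $V_i$ be the curves produced in {\bf(H2)}. Then
\[
\sum_i|J_{V_i}T|_*\le\theta_*,\qquad
\sum_i|J_{V_i}T|_{C^0}^\varsigma\le C_\varsigma\quad\text{for all }\varsigma>\varsigma_0 .
\]
Here $J_VT$ is the Jacobian along $V$, and $|\cdot|_*$ is its supremum in an adapted metric
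uniformly equivalent to the Euclidean one.

\smallskip\noindent{\bf(H4)} \emph{Bounded distortion.}
If $W\in\hW$ avoids $\Si_{-n}$ and $V=T^{-n}W$, then $\log J_VT^n$ and $\log J_\mu T^n$ are
$1/3$-H\"older along $V$, uniformly in $n$ and $W$. Here $J_\mu$ is the Jacobian with respect
to $\mu$.

\smallskip\noindent{\bf(H5)} \emph{Control of the Jacobian.}
We have $1/J_\mu T\le\eta$, where $1\le\eta<\min\{\Lambda^\beta,\Lambda^q,\theta_*^{\alpha-1}\}$
and $\alpha,\beta,q$ are as in Section~\ref{norms}.

\smallskip
This is the part of the hypotheses of \cite{DZ13} that we need. The bound \eqref{eq:D2} follows
from their two-sided derivative bounds, and their assumptions on unstable curves are not used.
For finite horizon they require $\|DT^{-1}(x)\|\asymp1/\cos\vf(T^{-1}x)$, and this is what the
term means here.

We have fixed the meaning of three points that \cite{DZ13} leaves informal. First,
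\eqref{eq:strict} is our reading of strict invariance. It is automatic if the cones are constant,
as in all the applications there, or if the inclusion of cones holds with a uniform angle.
Second, \eqref{eq:trans} is the form in which transversality is used in their Section~4.3. Third,
we take $\hW$ to contain all the curves described in {\bf(H2)}, as in their Sections~6.1 and~7.3.

\subsection{Transfer operator}

When $T$ and $n$ are understood, we write $\Lp=\Lp_T$, $F=T^{-n}$ and
$\rho=1/(J_\mu T^n\circ F)\le\eta^n$. For a bounded Borel function $h$, set
\[
\Lp^nh=\rho\cdot h\circ F\ \text{ on }M\setminus\Si_{-n},\qquad \Lp^nh=0\ \text{ on }\Si_{-n}.
\]
We identify $h$ with the measure $h\mu$ and write $h(\psi)=\int h\psi\,d\mu$. Then
$\Lp^nh(\psi)=h(\psi\circ T^n)$.

\subsection{Definition of the norms}\label{norms}

Each $W\in\hW$ is the graph of a function $\vf_W$ over an interval $I_W$ (we lift $r$ to the real
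line). We regard functions on $W$ as functions of $r$. Since $|\vf_W'|\asymp1$, a curve in
$\Ho_k$ has length $\lesssim c_k^{3/2}$. In particular, it is a union of boundedly many elements
of $\W=\{W\in\hW:|W|\le\delta_0\}$. Fix
\[
0<q<p\le\tfrac13,\qquad 0<\alpha<1-\varsigma_0,\qquad 0<\beta\le\min\{\alpha,p-q\},
\]
together with $b>0$ and a small $\ve_0>0$. Write $|\cdot|_p$ and $|\cdot|_q$ for the H\"older
norms on an interval. For curves in the same strip and the same component of $M$, put
\[
d_{\W}(W_0,W_1)=|I_{W_0}\triangle I_{W_1}|+|\vf_{W_0}-\vf_{W_1}|_{C^1(I_{W_0}\cap I_{W_1})}.
\]
With $m_W$ denoting arclength, the norms are
\begin{gather*}
|h|_w=\sup_{W\in\W}\ \sup_{|\psi|_{C^p(W)}\le1}\Big|\int_Wh\psi\,dm_W\Big|,\qquad
\|h\|_s=\sup_{W\in\W}\ \sup_{|\psi|_{C^q(W)}\le|W|^{-\alpha}}\Big|\int_Wh\psi\,dm_W\Big|,\\
\|h\|_u=\sup\ \ve^{-\beta}\Big|\int_{W_0}h\psi_0\,dm_W-\int_{W_1}h\psi_1\,dm_W\Big|,\qquad
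\|h\|_\B=\|h\|_s+b\|h\|_u .
\end{gather*}
The last supremum is over $\ve\le\ve_0$, curves $W_i\in\W$ with $d_{\W}(W_0,W_1)\le\ve$, and
functions with $|\psi_i|_{C^p(W_i)}\le1$ and $|\psi_0-\psi_1|_q\le\ve$ on $I_{W_0}\cap I_{W_1}$.
Test functions are taken in the closure of the smooth functions. For bounded $h$, mollification
shows that the bounds given by these norms extend to all H\"older test functions. The spaces $\B$
and $\B_w$ are the completions of $C^1(M)$ in $\|\cdot\|_\B$ and $|\cdot|_w$.

It is convenient to integrate in $r$. Put
$\la h,\psi\ra_W=\int_{I_W}h(r,\vf_W(r))\psi(r)\,dr$, and let $[h]$ be the least constant such
that
\[
|\la h,\psi\ra_{W_0}-\la h,\psi\ra_{W_1}|\le[h]\,|\vf_{W_0}-\vf_{W_1}|_{C^1}^\beta\,|\psi|_p
\]
for all $W_0,W_1\in\hW$ lying in the same strip and over the same interval. We shall often use
the elementary interpolation inequality
\begin{equation}\label{eq:interp}
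|\psi|_\infty\le A\delta^p\ \text{ and }\ |\psi|_p\le A
\quad\Longrightarrow\quad|\psi|_q\lesssim A\delta^{p-q}\qquad(\delta\le1).
\end{equation}

\begin{lemma}\label{lem:norms}
Up to uniform factors, $|h|_w$ and $\|h\|_s$ are the best constants in the bounds
\[
|\la h,\psi\ra_W|\lesssim|h|_w|\psi|_p,\qquad
|\la h,\psi\ra_W|\lesssim\|h\|_s|W|^\alpha|\psi|_q\qquad(W\in\hW).
\]
Moreover, $|h|_w\lesssim\|h\|_s$ and $\|h\|_\B\asymp\|h\|_s+[h]$.
\end{lemma}

\begin{proof}
We may subdivide into curves of $\W$. The density $dm_W/dr$ and its reciprocal are uniformly
Lipschitz, which gives all but the last claim. For two curves at distance at most $\ve\le\ve_0$,
the two densities differ by $\lesssim\ve^{p-q}$ in $|\cdot|_q$, by \eqref{eq:interp}. So each of
the following changes the integrals by $\lesssim\ve^\beta\|h\|_s$: deleting the parts over
$I_{W_0}\triangle I_{W_1}$, replacing one density by the other, and replacing $\psi_1$ by
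$\psi_0$. These operations convert the expressions defining $\|h\|_u$ and $[h]$ into each other.
Pairs at distance greater than $\ve_0$ are controlled by $|h|_w$.
\end{proof}

\subsection{Distance in $\F$}

Let $\rho_i=1/(J_\mu T_i\circ T_i^{-1})$. We write $d_\F(T_0,T_1)\le\ve$ if the following hold
for all $x\notin N_\ve(\Si^0\cup\Si^1)$ and all unit vectors $v\in C^s(x)$:
\begin{equation}\label{eq:dist}
d(T_0^{-1}x,T_1^{-1}x)\le\ve,\qquad\Big|\frac{\rho_0(x)}{\rho_1(x)}-1\Big|\le\ve,\qquad
\|DT_0^{-1}(x)v-DT_1^{-1}(x)v\|\le\sqrt\ve .
\end{equation}
These are conditions (C1), (C2) and (C4) of \cite{DZ13}. We read (C2) as comparing the Jacobians
at the preimages of $x$, where they enter the operators. Condition (C3) is not needed.

\subsection{Preliminary estimates}\label{prelim}

In this subsection $h$ is a bounded Borel function. Let $x\notin\Si_{-n}$ and let $v\in C^s(x)$
be a unit vector. A unit vector $e\in DT^nC^u(Fx)$ is uniformly transverse to $v$ and satisfies
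$\|DFe\|\lesssim\Lambda^{-n}$. Using the basis $v,e$, we get
\begin{equation}\label{eq:linear}
\|DF(x)\|\asymp\|DF(x)v\|,\qquad|\det DF(x)|\lesssim\Lambda^{-n}\|DF(x)\| .
\end{equation}

Let $\Pa_n(W)$ be the set of components of $W\setminus\Si_{-n}$. For $\omega\in\Pa_n(W)$, put
$J_\omega=\sup J_{F\omega}T^n$ and $\rho_\omega=\sup_\omega\rho$. By {\bf(H4)},
$\|DF\|\asymp1/J_\omega$ on $\omega$ and $|\omega|\asymp J_\omega|F\omega|\lesssim J_\omega$. By
{\bf(H1)}, $J_\omega\lesssim\Lambda^{-n}$. Let $f:I_{F\omega}\to I_\omega$ be the map induced by
$T^n$, so that $|f'|\asymp J_\omega$. A change of variables and {\bf(H4)} give
\begin{equation}\label{eq:change}
\la\Lp^nh,\psi\ra_\omega=\la h,\,g_\omega\cdot\psi\circ f\ra_{F\omega},\qquad
g_\omega=|f'|/J_\mu T^n,\qquad|g_\omega|_p\lesssim\rho_\omega J_\omega\le\eta^nJ_\omega .
\end{equation}
In particular, for every interval $E\subset I_\omega$,
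\begin{equation}\label{eq:piece}
|\la\Lp^nh,1_E\psi\ra_\omega|\lesssim\rho_\omega J_\omega\,(|E|/J_\omega)^\alpha\,\|h\|_s|\psi|_q .
\end{equation}

\begin{lemma}\label{lem:growth}
For $W\in\hW$ and $\varsigma>\varsigma_0$, we have
\[
\sum_{\omega\in\Pa_n(W)}J_\omega\lesssim\theta_*^n+|W|\lesssim1,\qquad
\sum_{\omega\in\Pa_n(W)}J_\omega^\varsigma\le C_n(\varsigma).
\]
\end{lemma}

\begin{proof}
Let $Z_n$ be the first sum, computed in the adapted metric, and apply {\bf(H3)} to each
$F\omega$. If $|F\omega|\le\delta_0$, the contribution of $\omega$ is multiplied by at most
$\theta_*$ at the next step. Otherwise we subdivide $F\omega$ into boundedly many short curves,
and the new contribution is $\lesssim J_\omega\lesssim|\omega|$. Thus
$Z_{n+1}\le\theta_*Z_n+C|W|$, which gives the first bound. In the same way, the second sum grows
by a bounded factor at each step.
\end{proof}

\begin{lemma}\label{lem:cut}
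Let $W\in\hW$. Suppose that $\chi:I_W\to[0,1]$ has variation at most $A$ on every interval of
length $\delta$, and vanishes at the points of $W$ farther than $A\delta$ from
$\Si_{-n}\cup\partial W$. Then
$|\la\Lp^nh,\chi\psi\ra_W|\le C_n(A)\,\delta^\alpha\|h\|_s|\psi|_q$.
\end{lemma}

\begin{proof}
By \eqref{eq:trans}, on each $I_\omega$ the function $\chi$ is supported in two intervals of
length $O(\delta)$ and has bounded variation. So it is an integral of indicators of intervals of
length $O(\delta)$, against a signed measure of bounded mass. Apply \eqref{eq:piece}, and sum
using Lemma~\ref{lem:growth} with $\varsigma=1-\alpha$.
\end{proof}

Next we extend the distortion bounds from curves to balls.

\begin{lemma}\label{lem:ball}
There is $c>0$ with the following property. For $x\notin\Si_{-n}$, let $B_x$ be the ball about
$x$ of radius $c\,d(x,\Si_{-n})$, and let $J=1/\|DF(x)\|$. Then $B_x$ has radius $\lesssim J$,
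and $\|DF\|\asymp1/J$ on $B_x$. Between points $y,y'\in B_x$, each of
\[
\log\rho,\qquad\log|\det DF|,\qquad J\cdot DF
\]
changes by $\lesssim(d(y,y')/J)^{1/3}$. The first two satisfy the same bound along any
$\omega\in\Pa_n(W)$, with $J=J_\omega$.
\end{lemma}

\begin{proof}
Put $R=d(x,\Si_{-n})$. The cones $C^s$ are continuous and have nonempty interior. So for small
$c$, any $y,y'\in B_x$ are joined by two stable straight segments that have length
$\lesssim d(y,y')$ and avoid $\Si_{-n}$. Apply {\bf(H4)} and \eqref{eq:linear} to these segments.
It follows that $\|DT^{-i}\|$ is constant on $B_x$ up to a uniform factor, for each $i\le n$, and
that $\log\rho$ satisfies the stated bound. So does $\log|\det DF|$, because
$|\det DF|=\rho\cos\vf/(\cos\vf\circ F)$. The same reasoning applies along $\omega$.

Let $\Ho_{k_i}$ be the strip containing $T^{-i}B_x$. It contains the preimage of a stable segment
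of length $\asymp R$, so $\|DT^{-i}\|R\lesssim c_{k_i}^{3/2}$. In particular, $R\lesssim J$. By
\eqref{eq:linear}, the norms of the derivatives along consecutive stretches of an orbit multiply,
up to a uniform factor. The chain rule and \eqref{eq:D2} therefore give, on $B_x$,
\[
\frac{\|D^2F\|}{\|DF\|}\lesssim\sum_{i=1}^n\frac{\|DT^{-i}\|}{c_{k_i}}
\lesssim R^{-2/3}\sum_{i=1}^n\|DT^{-i}\|^{1/3}\lesssim R^{-2/3}J^{-1/3}.
\]
The last step uses $\|DT^{-i}\|\lesssim\Lambda^{i-n}/J$. Multiplying by
$d(y,y')\le R^{2/3}d(y,y')^{1/3}$ gives the bound for $J\cdot DF$.
\end{proof}

Write $U+t$ for the vertical translate of $U$ by $t$. Call $U\in\hW$ \emph{free} if $U+t$ is
tangent to $C^s$ for all $|t|\le t_0$. By \eqref{eq:strict}, every curve $F\omega$ with $n\ge1$
is free. The following lemma is the main tool of the paper.

\begin{lemma}\label{lem:compare}
Let $U_0,U_1$ be free curves in the same component of $M$, given as graphs of $u_i$ over $I_i$.
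Let $\psi_i$ be functions on $I_i$ with $|\psi_i|_p\le A$. Let $I'\subset I_0\cap I_1$ be an
interval, possibly empty, such that $|I_i\setminus I'|\le\delta$, and suppose that on $I'$,
\[
|\psi_0-\psi_1|_\infty\le A\delta^p,\qquad|u_0-u_1|_p\le d .
\]
Then $|\la h,\psi_0\ra_{U_0}-\la h,\psi_1\ra_{U_1}|\lesssim
A\big(\delta^\beta\|h\|_s+d^\beta\|h\|_\B\big)$.
\end{lemma}

\begin{proof}
We may assume $A=1$, $\delta\le1$ and $0<d\le t_0/2$. Restrict both curves to $I'$ and replace
$\psi_1$ by $\psi:=\psi_0$. By \eqref{eq:interp}, this costs
$\lesssim(\delta^\alpha+\delta^{p-q})\|h\|_s$. Next remove an interval of length $Cd$ from each
end of $I'$, at a cost $\lesssim d^\alpha\|h\|_s$. Stable slopes are bounded away from zero. So
for a suitable $C$, the remaining curves and their translates by $|t|\le2d$ all lie in one strip,
and hence in $\hW$.

Let $\kappa(t)=d^{-1}(1-|t|/d)_+$ and $g=u_1-u_0$. Fubini's theorem gives
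\[
\int\kappa(t)\la h,\psi\ra_{U_1+t}\,dt=\int_{-2d}^{2d}\la h,\psi\,\kappa(t-g)\ra_{U_0+t}\,dt .
\]
The left side is within $d^\beta[h]$ of $\la h,\psi\ra_{U_1}$. On the right we have
$|\kappa(t-g)|_p\lesssim1/d$, because $|g|_p\le d$. Replacing $U_0+t$ by $U_0$ therefore costs
$\lesssim d^\beta[h]$. The result of this replacement is $\la h,\psi\ra_{U_0}$, since
$\int\kappa(t-g(r))\,dt=1$ for every $r$.
\end{proof}

\subsection{Properties of the Banach spaces}

Partition $M$ into finitely many rectangles, on each of which some fixed direction is stable.
Slice each rectangle in that direction, and cut the slices at $\Si_0$. This gives measures
$\pi_k$ of uniformly bounded mass on the stable segments in $\Ho_k$ such that
\begin{equation}\label{eq:slice}
h(\psi)=\sum_k\int\la h,\psi\cos\vf\ra_W\,d\pi_k(W),\qquad\text{where }|\cos\vf|_p\lesssim c_k .
\end{equation}
Thus $|h(\psi)|\lesssim|h|_w|\psi|_{C^p(M)}$, and every element of $\B_w$ induces a distribution.
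We say that a measure belongs to $\B$ if it is induced by an element of $\B$.

\begin{lemma}\label{lem:compact}
The space $\B$ embeds injectively and compactly in $\B_w$. For $g\in C^1(M)$ and $h\in\B$, we
have $\|gh\|_\B\lesssim|g|_{C^1}\|h\|_\B$.
\end{lemma}

\begin{proof}
Both norms are suprema of integrals, and smooth test functions are dense. This gives injectivity.
Curves shorter than $\ve$ contribute $\lesssim\ve^\alpha\|h\|_s$ to $|h|_w$. The other curves lie
in finitely many strips. By the Arzel\`a-Ascoli theorem, the corresponding pairs $(W,\psi)$ have
a finite $\ve$-net $(W_j,\psi_j)$ for $d_{\W}$ and $|\cdot|_q$. Hence
\[
|h|_w\le\max_j\Big|\int_{W_j}h\psi_j\,dm_W\Big|+C\ve^\beta\|h\|_\B ,
\]
so the unit ball of $\B$ is totally bounded in $\B_w$.

For the last claim, absorb $g$ into the test function. Its restrictions to two $\ve$-close curves
differ by $\lesssim\ve^{p-q}|g|_{C^1}$ in $|\cdot|_q$, and this error is controlled by $\|h\|_s$.
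\end{proof}

Let $\D$ be the space of bounded Borel functions that are $\|\cdot\|_\B$-limits of $C^1$
functions. Choose smooth functions $\chi_{n,\delta}:M\to[0,1]$, equal to $1$ on
$N_\delta(\Si_{-n})$ and to $0$ outside $N_{3\delta}(\Si_{-n})$, with gradient $\lesssim1/\delta$.

\begin{lemma}\label{lem:closure}
If $h\in C^1(M)$, then $\Lp h\in\D$.
\end{lemma}

\begin{proof}
Normalize $|h|_{C^1}=1$. Since $(1-\chi_{1,\delta})\Lp h\in C^1(M)$, it suffices to show that
$h_\delta=\chi_{1,\delta}\Lp h$ tends to $0$ in norm. Fix
$\beta<\gamma<\min\{\frac13,1-\varsigma_0\}$. By \eqref{eq:trans} and Lemma~\ref{lem:growth},
\begin{equation}\label{eq:nbhd}
|W\cap N_t(\Si_{-1})|\le\sum_{\omega\in\Pa_1(W)}\min\{|\omega|,2C_tt\}
\lesssim t^\gamma\sum_\omega|\omega|^{1-\gamma}\lesssim t^\gamma .
\end{equation}
Hence $\int_W|h_\delta|\lesssim\min\{|W|,\delta^\gamma\}$, and so $\|h_\delta\|_s\to0$.

Now take two curves over the same interval at distance $\ve$. The difference of the restrictions
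of $h_\delta$ to them has $L^1(dr)$ norm $\lesssim\delta^\gamma$. If $\ve\le\delta$, this norm is
also $\lesssim\ve^\gamma$. Indeed, the change in $\chi_{1,\delta}$ contributes
$\lesssim(\ve/\delta)\delta^\gamma$, and the points of the first curve within $\ve/c$ of
$\Si_{-1}$ contribute $\lesssim\ve^\gamma$. At its other points, Lemma~\ref{lem:ball} shows that
$\Lp h$ changes by $\lesssim(\ve/J_\omega)^\gamma$, and
$\sum_\omega|\omega|(\ve/J_\omega)^\gamma\lesssim\ve^\gamma$. Therefore
$[h_\delta]\lesssim\delta^{\gamma-\beta}\to0$.
\end{proof}

Proposition~\ref{prop:ly} below, whose proof uses nothing from this subsection, bounds $\Lp$ in
both norms on bounded functions. With Lemma~\ref{lem:closure}, it shows that $\Lp$ preserves $\D$
and extends to bounded operators on $\B$ and $\B_w$. By continuity, $\Lp h(1)=h(1)$ for $h\in\B$.
Also, \eqref{eq:slice} and Lemma~\ref{lem:cut} give
\begin{equation}\label{eq:cut}
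|\Lp^nh(\chi_{n,\delta}\psi)|\le C_n\delta^\alpha\|h\|_s|\psi|_{C^1}\qquad(h\in\B).
\end{equation}

\begin{lemma}\label{lem:measure}
Let $h\in\B$.
\begin{itemize}
\item[(a)] If $h$ induces the zero distribution, then $\Lp h=0$. If the cones are constant, then
$h=0$.
\item[(b)] If $h$ induces a measure $\nu$, then $\Lp h$ induces $T_*(\nu|_{M\setminus\Si_1})$. If
$\nu\ge0$, then $\nu(\Si_1)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $U$ be free, and let $\psi$ be smooth with compact support in the interior of $I_U$. The
function $t\mapsto\la h,\psi\ra_{U+t}$ is continuous near $0$, because $[h]<\infty$. Its integral
against a narrow smooth bump $\kappa$ is a multiple of
$h\big(\psi(r)\kappa(\vf-\vf_U(r))/\cos\vf\big)=0$. Hence $\la h,\psi\ra_U=0$. Smoothing, and
Lemma~\ref{lem:cut} with $n=0$, extend this to all $\psi$ with $|\psi|_p<\infty$. Now
\eqref{eq:change} gives $\Lp h=0$. If the cones are constant, every curve is free.

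(b) For $\psi\in C^1(M)$, the function $\Psi=(1-\chi_{1,\delta})\psi$ has compact support off
$\Si_{-1}$. So $\Psi\circ T\in C^1(M)$, and $\Lp h(\Psi)=\nu(\Psi\circ T)$ by continuity in $h$.
Let $\delta\to0$, using \eqref{eq:cut} and dominated convergence. For the last claim, take
$\psi=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:uniform}}\label{uniform}

\begin{proposition}\label{prop:ly}
For all $T\in\F$, $n\ge1$ and bounded Borel $h$,
\begin{align}
|\Lp^nh|_w&\lesssim\eta^n|h|_w,\label{eq:weak}\\
\|\Lp^nh\|_s&\lesssim\eta^n\big(\Lambda^{-qn}+\theta_*^{(1-\alpha)n}\big)\|h\|_s+\eta^n|h|_w,
\label{eq:stable}\\
[\Lp^nh]&\lesssim\eta^n\Lambda^{-\beta n}[h]+C_n\|h\|_s .\label{eq:unstable}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:uniform} from Proposition~\ref{prop:ly}]
Choose $N$ large and then $b'>0$ small, both independent of $T$. The equivalent norm
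$\|h\|'=\|h\|_s+b'[h]$ then satisfies $\|\Lp^Nh\|'\le\sigma^N\|h\|'+C\eta^N|h|_w$. Iterating this
and using \eqref{eq:weak} gives \eqref{eq:LY}. By Lemma~\ref{lem:compact} and
Theorem~\ref{thm:hennion}, the essential spectral radius is at most $\sigma$.

\smallskip\noindent\emph{Proof of (i).}
Let $\Pi$ be the spectral projector for $\{|z|\ge1\}$. Its range $\V$ is finite dimensional, so
$\V=\Pi(C^1(M))$ by density. For $h,\psi\in C^1(M)$, we have
$|\Lp^nh(\psi)|\le|h|_\infty|\psi|_\infty$ and $\Lp^n(1-\Pi)h\to0$. Hence $\Lp^n\Pi h(\psi)$ is
bounded in $n$. Since $\Lp$ is invertible on $\V$, Lemma~\ref{lem:measure}(a) shows that test
functions separate the points of $\V$. So the powers of $\Lp|_\V$ are bounded. There is therefore
no spectrum outside the unit disk, and there are no Jordan blocks on the unit circle. For some
$\tau<1$ we have, in operator norm,
\begin{equation}\label{eq:decomp}
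\Lp^n=\sum_{|z|=1}z^n\Pi_z+O(\tau^n),\qquad\Pi_z=\lim_n\frac1n\sum_{k<n}z^{-k}\Lp^k ,
\end{equation}
where $\Pi_z$ projects onto the eigenspace $\V_z$ and vanishes for all but finitely many $z$. In
particular, $\bmu=\Pi_11$ is a probability measure, and $1$ is an eigenvalue. For $h\in C^1(M)$,
\eqref{eq:decomp} gives $|\Pi_zh(\psi)|\le|h|_\infty\,\bmu(|\psi|)$. This proves (i).

\smallskip\noindent\emph{Proof of (iii) and (v).}
By Lemma~\ref{lem:measure}(b), $\bmu$ is invariant, and $\Lp$ acts as $T_*$ on the measures
$g\bmu\in\B$. We use the following observation twice.
\begin{itemize}
\item[($*$)] Let $\nu$ be a limit in total variation of measures $\nu_j$ of the form $g_j\mu$ or
$g_j\bmu$, with $g_j\in C^1(M)$. If $\frac1n\sum_{k<n}z^{-k}T^k_*\nu\to\nu'$ weakly, where
$|z|=1$, then $\nu'\in\V_z$.
\end{itemize}
Indeed, the averages do not increase total variation, so $\Pi_z\nu_j\to\nu'$. The finite
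dimensional space $\V_z$ is closed, which proves ($*$).

Taking $\nu=g\bmu$ in ($*$), we find that
\[
\V_z=\{g\bmu:\ g\in L^\infty(\bmu),\ g\circ T^{-1}=zg\}.
\]
If $g$ is such an eigenfunction for $z$, then $g^k$ is one for $z^k$. Since there are finitely
many eigenvalues on the circle, (iii) follows.

The description of $\V_z$ shows that $1$ is simple if $T$ is ergodic. If all powers of $T$ are
ergodic, it also excludes the other roots of unity. In that case $\Pi h=h(1)\bmu$, so for
$g,\psi\in C^1(M)$,
\[
\int g\cdot\psi\circ T^n\,d\bmu=\Lp^n(g\bmu)(\psi)
=\bmu(g)\bmu(\psi)+O(\tau^n|g|_{C^1}|\psi|_{C^1}).
\]
Mollifying at scale $\tau^{n/3}$ gives exponential decay for H\"older observables, and mixing
follows by density.

\smallskip\noindent\emph{Proof of (ii).}
If $\nu$ is physical with basin $A$, apply ($*$) to $1_A\mu/\mu(A)$ to get $\nu\in\V_1$.

Conversely, let $\nu\in\B$ be an ergodic invariant probability measure. By
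Lemma~\ref{lem:measure}(b) and \eqref{eq:decomp}, $\nu\in\V_1$. Let $E$ be the set where
$d\nu/d\bmu>0$. It is invariant, and by ergodicity every element of $\V_1$ restricts on $E$ to a
multiple of $\nu$. Define $\ell\in\B^*$ by $\ell(h)=(\Pi_1h)(E)$. On $\D$, this functional is
positive and bounded by the $L^1(\mu)$ norm. So $\ell(h)=\int vh\,d\mu$ on $\D$, for some
function $0\le v\le1$. We have $\int v\,d\mu=\bmu(E)>0$, and $v\circ T=v$ because
$\ell\circ\Lp=\ell$.

Take a real $\psi\in C^1(M)$ with $\nu(\psi)=0$. By the mean ergodic theorem,
$\ell(g\bmu)=\int_Eg\,d\bmu$ whenever $g$ is bounded and $g\bmu\in\B$. Hence
$\ell(\psi\,\Pi_1h)=0$ for all $h\in\B$, and
\[
\int v\cdot\psi\circ T^j\cdot\psi\circ T^{j+k}\,d\mu
=\ell\big(\psi\,\Lp^k(\psi\Lp^j1)\big)=\ell\big(\psi\,(\Lp^k-\Pi_1)(\psi\Lp^j1)\big).
\]
By \eqref{eq:decomp}, the partial sums of $\sum_k(\Lp^k-\Pi_1)$ and the vectors $\psi\Lp^j1$ are
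bounded. So $S_n=\sum_{k<n}\psi\circ T^k$ satisfies $\int vS_n^2\,d\mu=O(n)$. It follows that
$\sum_n(S_{n^2}/n^2)^2<\infty$ almost everywhere on $\{v>0\}$. Since $\psi$ is bounded,
$S_n/n\to0$ at these points. Using a countable dense set of functions $\psi$, we conclude that
$\nu$ is physical.

\smallskip\noindent\emph{Proof of (iv).}
By (i), it suffices to treat $\bmu$. For the backward set, \eqref{eq:cut} gives
\[
\bmu(N_\ve(\Si_{-n}))\le\bmu(\chi_{n,\ve})=\Lp^n\bmu(\chi_{n,\ve})\le C_n\ve^\alpha .
\]

For the forward set, let $x\in N_\ve(\Si_n)\setminus\Si_n$. Suppose that
$y=T^nx\in\omega\in\Pa_n(W)$, where $W\subset\Ho_k$. On $B_y$, Lemma~\ref{lem:ball} gives
\[
\|(DF)^{-1}\|=\|DF\|/|\det DF|\lesssim(J_\omega\rho_\omega c_k)^{-1}.
\]
A segment from $x$ to $\Si_n$ must leave $FB_y$, so
$d(y,\Si_{-n})\lesssim\ve/(J_\omega\rho_\omega c_k)$. By \eqref{eq:trans}, such points $y$ lie in
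two intervals of this order of length at the ends of $\omega$. In \eqref{eq:piece} we may lower
the exponent $\alpha$ to $\alpha'$, because $|E|\lesssim J_\omega$. For $0\le h\in\D$, the
integral of $\Lp^nh$ over these two intervals is therefore
\[
\lesssim\rho_\omega J_\omega\Big(\frac{\ve}{J_\omega^2\rho_\omega c_k}\Big)^{\alpha'}\|h\|_s
\le\eta^n\ve^{\alpha'}c_k^{-\alpha'}J_\omega^{1-2\alpha'}\|h\|_s .
\]
Sum over $\omega$, using $1-2\alpha'>\varsigma_0$. Then integrate by \eqref{eq:slice}, using
$\sum_kc_k^{1-\alpha'}<\infty$. This gives
$\int_{N_\ve(\Si_n)}h\,d\mu\le C_n\ve^{\alpha'}\|h\|_s$. Finally, take
$h=\frac1m\sum_{j<m}\Lp^j1$ and let $m\to\infty$. The bound passes to the weak limit $\bmu$
because $N_\ve(\Si_n)$ is open.
\end{proof}

It remains to prove Proposition~\ref{prop:ly}.

\subsection{Estimating the weak norm}

If $|\psi|_p\le1$, then $|\psi\circ f|_p\lesssim1$. So \eqref{eq:change} and
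Lemma~\ref{lem:growth} give
\[
|\la\Lp^nh,\psi\ra_W|\lesssim\eta^n|h|_w\sum_\omega J_\omega\lesssim\eta^n|h|_w ,
\]
which is \eqref{eq:weak}.

\subsection{Estimating the strong stable norm}

Let $|\psi|_q\le|W|^{-\alpha}$. By H\"older's inequality and Lemma~\ref{lem:growth},
\[
\Sigma:=|W|^{-\alpha}\sum_\omega J_\omega|F\omega|^\alpha
\lesssim\sum_\omega J_\omega^{1-\alpha}\Big(\frac{|\omega|}{|W|}\Big)^\alpha
\le\Big(\sum_\omega J_\omega\Big)^{1-\alpha}\lesssim(\theta_*^n+|W|)^{1-\alpha}.
\]
In \eqref{eq:change}, write $\psi\circ f$ as one of its values plus a remainder. The remainder
has $|\cdot|_q$ norm $\lesssim\Lambda^{-qn}|W|^{-\alpha}$, so the remainders contribute
$\lesssim\eta^n\Lambda^{-qn}\Sigma\|h\|_s$ in total.

For the constant terms there are two cases. If $|W|\le\theta_*^n$, the strong stable norm bounds
them by a multiple of $\eta^n\Sigma\|h\|_s\lesssim\eta^n\theta_*^{(1-\alpha)n}\|h\|_s$. If
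$|W|>\theta_*^n$, then $\sum_\omega J_\omega\lesssim|W|$, and the weak norm bounds them by a
multiple of $\eta^n|W|^{1-\alpha}|h|_w$. This proves \eqref{eq:stable}.

\subsection{Estimating the strong unstable norm}

Let $W_0,W_1$ be as in the definition of $[h]$, lying over an interval $I$, and let
$|\psi|_p\le1$. Put
\[
\xi=\vf_{W_1}-\vf_{W_0},\qquad\ve=|\xi|_{C^1},\qquad
\Gamma(r,t)=\big(r,\vf_{W_0}(r)+t\xi(r)\big)\quad(0\le t\le1).
\]
Let $K$ be a large uniform constant. For $\omega\in\Pa_n(W_0)$, let $E_\omega$ be the interval
$I_\omega$ with a length $K\ve$ removed from each end. The indicator of
$I\setminus\bigcup_\omega E_\omega$ satisfies the assumptions of Lemma~\ref{lem:cut} on both
curves, with $\delta=\ve$. So this set contributes at most $C_n\ve^\alpha\|h\|_s$.

Fix a nonempty $E=E_\omega$, and put $J=J_\omega$ and $\delta=\ve/J$. Since
$2K\ve\le|\omega|\lesssim J\lesssim1$, we have $\ve\lesssim\delta\lesssim1/K$. If $K$ is large,
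then by \eqref{eq:trans} the ball $B_{\Gamma(r,0)}$ contains $\Gamma(r',t)$ whenever $r,r'\in E$
and $|r-r'|\le\ve$. So we may write $F\circ\Gamma=(X,Y)$ on $E\times[0,1]$. We denote partial
derivatives of $X$ and $Y$ by subscripts.

We claim that each of the functions $\Phi=\log\rho\circ\Gamma$, $\log|\det DF|\circ\Gamma$ and
$JX_r$ satisfies
\begin{equation}\label{eq:holder}
|\Phi(r,t)-\Phi(r',t')|\lesssim\Big(\frac{|r-r'|+\ve|t-t'|}{J}\Big)^{1/3}.
\end{equation}
For $|r-r'|\le\ve$, this follows from Lemma~\ref{lem:ball} and the bound on curvatures. For
$t=t'=0$, it follows from that lemma and {\bf(H4)}. If $|r-r'|>\ve$, we pass through $(r,0)$ and
$(r',0)$. This proves the claim.

Since $F\omega$ is stable, $|JX_r|\asymp1$ at $t=0$. By \eqref{eq:holder}, the same holds for all
$t$ once $K$ is large. Also $|X_t|\lesssim\delta$. Hence the interval $I'=\bigcap_tX(E,t)$ omits
a length $\lesssim\delta$ from each $X(E,t)$. For $s\in I'$, define $f_t(s)$ and $u_t(s)$ by
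\[
X(f_t(s),t)=s,\qquad u_t(s)=Y(f_t(s),t).
\]
Thus $u_t$ is the function whose graph is $F\Gamma(\cdot,t)$. Differentiating, we get
$|\partial_sf_t|\lesssim J$, $|\partial_tf_t|=|X_t/X_r|\lesssim\ve$, and
\begin{equation}\label{eq:key}
\partial_tu_t=\frac{X_rY_t-X_tY_r}{X_r}=\xi\,\frac{\det DF\circ\Gamma}{X_r},
\end{equation}
where the right side is evaluated at $(f_t(s),t)$. By \eqref{eq:linear}, the last quotient is
$\lesssim\Lambda^{-n}$ in modulus. By \eqref{eq:holder}, the logarithm of its modulus is
uniformly $1/3$-H\"older in $s$. Since $|\xi\circ f_t|_p\lesssim\ve$, integration in $t$ yields
\[
|u_1-u_0|_p\lesssim\Lambda^{-n}\ve .
\]

For $i=0,1$, the change of variables \eqref{eq:change} turns $\la\Lp^nh,1_E\psi\ra_{W_i}$ into
$\la h,\psi_i\ra_{U_i}$. Here $U_i=F\Gamma(E,i)$ is free, and $\psi_i(s)$ is the value of
$\psi\cdot(\rho\circ\Gamma)/|X_r|$ at the point $(r,i)$ with $X(r,i)=s$. By \eqref{eq:holder} and
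$|f_1-f_0|\lesssim\ve$,
\[
|\psi_i|_p\lesssim\eta^nJ,\qquad|\psi_0-\psi_1|\lesssim\eta^nJ\delta^p\ \text{ on }I' .
\]
Lemma~\ref{lem:compare} now bounds the difference of the two integrals over $E$ by a multiple of
\[
\eta^n\ve^\beta\big(J^{1-\beta}\|h\|_s+J\Lambda^{-\beta n}\|h\|_\B\big).
\]
Sum over $\omega$ using Lemma~\ref{lem:growth}. Since $\beta\le\alpha<1-\varsigma_0$, we obtain
\eqref{eq:unstable}. This completes the proof of Proposition~\ref{prop:ly}. \qed

\section{Proof of Theorem~\ref{thm:close}}\label{close}

Let $h\in C^1(M)$, $W\in\hW$ and $|\psi|_p\le1$, and put $N=N_\ve(\Si^0\cup\Si^1)$. Let
$\omega_i$ range over the components of $W\setminus\Si^i$.

Call an interval $I_{\omega_0}\cap I_{\omega_1}$ \emph{good} if the part of $W$ above it is not
contained in $N$. In that case the last condition in \eqref{eq:dist} gives
$J_{\omega_0}\asymp J_{\omega_1}$, and we write $J$ for either number. The good intervals are
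disjoint, and each shares its left endpoint with $I_{\omega_0}$ or with $I_{\omega_1}$. So
Lemma~\ref{lem:growth} gives
\begin{equation}\label{eq:good}
\sum_{\text{good}}J\lesssim\sum_{\text{good}}J^{1-\alpha}\lesssim1 .
\end{equation}
In particular, each $I_{\omega_i}$ contains only finitely many good intervals.

Remove a length $C_t\ve$ from both ends of each good interval, and call what remains $E$. By
\eqref{eq:trans}, the part of $W$ above $E$ avoids $N$. The complement of the intervals $E$ in
$I_{\omega_i}$ consists of the removed ends and of the gaps outside the good intervals. Each gap
has length at most $\lambda$, and the number of gaps exceeds the number of good intervals in
$I_{\omega_i}$ by at most one. By \eqref{eq:piece}, \eqref{eq:good} and Lemma~\ref{lem:growth},
all these pieces together contribute $\lesssim(\ve+\lambda)^\alpha\|h\|_s$ to
$\la\Lp_{T_i}h,\psi\ra_W$.

Now fix $E$, and write $T_i^{-1}(r,\vf_W(r))=(X_i(r),Y_i(r))$ for $r\in E$. Then
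$|X_i'|\asymp1/J\gtrsim1$, and by \eqref{eq:dist},
\[
|X_0-X_1|,\ |Y_0-Y_1|\le\ve,\qquad|X_0'-X_1'|\lesssim\sqrt\ve .
\]
The interval $I'=X_0(E)\cap X_1(E)$ omits a length at most $2\ve$ from each $X_i(E)$. On $I'$,
the inverses $f_i=X_i^{-1}$ satisfy $|f_0-f_1|\lesssim J\ve$. So the functions $u_i=Y_i\circ f_i$
differ by $\lesssim\ve$. They are uniformly Lipschitz, and hence
\[
|u_0-u_1|_p\lesssim\ve^{1-p}\le\ve^{2/3}.
\]
The test functions produced by \eqref{eq:change} are $\psi_i=(\psi\rho_i/|X_i'|)\circ f_i$, and
$|\psi_i|_p\lesssim J$. By {\bf(H4)} and \eqref{eq:dist}, on $I'$ we have
\[
|\psi_0-\psi_1|\lesssim J(\ve^p+\ve^{1/3}+\sqrt\ve)\lesssim J\ve^p .
\]
By Lemma~\ref{lem:compare}, the two integrals over $E$ differ by
$\lesssim J\ve^{2\beta/3}\|h\|_\B$. Summing with \eqref{eq:good}, we obtain
\[
|\Lp_{T_0}h-\Lp_{T_1}h|_w\lesssim(\ve^{2\beta/3}+\lambda^\alpha)\|h\|_\B ,
\]
and this extends to all $h\in\B$ by density.

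It remains to bound $\lambda$. As in \eqref{eq:nbhd}, for $0<\gamma<1$,
\[
\lambda\le\sup_W|W\cap N|\lesssim\ve^\gamma\sup_W\sum_{i=0}^1\sum_{\omega_i}|\omega_i|^{1-\gamma}.
\]
Since $|\omega|\lesssim J_\omega$, the sum is bounded for $\gamma=\alpha$. Suppose the horizon is
finite and $T_i^{-1}\omega\subset\Ho_k$. Then $J_\omega\asymp c_k$, so
$|\omega|\lesssim J_\omega c_k^{3/2}\lesssim J_\omega^{5/2}$, and we may take $\gamma=3/5$. In
this case $\lambda^\alpha\lesssim\ve^{3\alpha/5}\le\ve^{\beta/2}$. \qed

\medskip
We finish with the case mentioned in Remark~\ref{rem:compare}(b). For the infinite horizon
Lorentz gas, $J_\omega\asymp(mk^2)^{-1}$, where the index $m$ of the free flight satisfies
$m\lesssim k^4$ \cite[Section~5.10]{CM}. Summing $(mk^2)^{-\varsigma}$ over these pairs shows
that one may take $\varsigma_0=5/6$. Moreover,
$|\omega|\lesssim J_\omega|k|^{-3}\lesssim J_\omega^{3/2}$. So the last sum is bounded for every
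$\gamma<4/9$, and the bound $C\ve^{\beta/2}$ holds whenever $\beta<8\alpha/9$.

\end{document}
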